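# Exact distribution and width of delocalizing domain walls in an exclusion process with two internal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the delocalization transition of the totally asymmetric exclusion process with two weakly coupled internal states. For $L$ sites at distance $d$ from the transition, Reichenbach, Franosch and Frey obtained the domain wall width $\sigma\sim|Ld|^{-1/2}$ from a linear noise approximation. We treat the microscopic process rigorously, for boundary rates below $1/2$. For $|d|\le L^{-1/2}$, both walls are functions of a single reflected Brownian motion, up to an error $L^{-1/2+\varepsilon}$. This determines their joint stationary law, the crossover function of the width and a finite-size shift of the transition. For $L^{-1}\ll|d|\le L^{-1/2-\varepsilon}$ the walls are exponentially distributed, and $\sigma$ is asymptotic to an explicit constant times $|Ld|^{-1}$. The exponent is therefore $1$ rather than $1/2$.

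## 1 Introduction

Driven lattice gases can undergo discontinuous phase transitions in one dimension. The standard example is the open totally asymmetric simple exclusion process (TASEP) [1]. On its coexistence line, a wall between a low-density (LD) and a high-density (HD) region wanders through the system. The domain wall picture [2] models this motion as a random walk.

A richer transition occurs when particles carry a spin $a\in\{\uparrow,\downarrow\}$ [3]. Each of $L$ sites holds at most one particle of each spin. Subject to this rule, particles enter on the left at rate $\alpha^a$, hop to the right at rate $1$, leave on the right at rate $\beta^a$, and flip to the opposite spin $\bar a$ at rate $\Omega/L$. With $f(\rho)=\rho(1-\rho)$, the distance to the transition is

$$d=J_{\rm EX}-J_{\rm IN},\qquad J_{\rm IN}=\sum_af(\alpha^a),\qquad J_{\rm EX}=\sum_af(\beta^a).$$

A wall that is localized in the bulk for $d\neq0$ delocalizes as $d\to0$. Reichenbach, Franosch and Frey [4] found a one-parameter family of mean-field profiles at $d=0$. Combining the domain wall picture with a linear noise approximation, they predicted for the standard deviation of the wall position

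$$\sigma\sim|Ld|^{-1/2}.\tag{1}$$

Rigorous work on coexistence has since concentrated on a single lane. There, exact formulas for the stationary state show that the wall is uniformly distributed [5,6], with sharp error bounds due to Schmid and Yang [7]. The mixing time of TASEP is of order $L^2$ [8], and for special rates shocks perform exact random walks [9]. For two lanes, synchronized walls were studied in [10] by a decoupling approximation and simulations. Juhász [11] argued for antiparallel lanes that the total density performs a random walk which both walls follow. That idea is central below. The multilane hydrodynamic limit of [12] concerns the infinite lattice and flip rates much larger than $1/L$. To our knowledge, neither the stationary state of the present model nor the law of its walls has been determined.

In this paper we derive the law of the walls from the microscopic dynamics. We prove that the particle number moves as a Brownian motion with constant drift between two reflecting barriers, and that it fixes both walls. As a consequence, (1) has to be replaced by

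$$\sigma\simeq\frac{\text{const}}{L|d|},\qquad L^{-1}\ll|d|\le L^{-1/2-\varepsilon},$$

with an explicit constant. We also find the full crossover at $Ld=O(1)$, and show that (1) fails along $|d|=L^{-\kappa}$ for every $0<\kappa<1$. All four boundary rates are assumed to lie in $(0,1/2)$.

Section 2 constructs the mean-field family, and Section 3 introduces the probabilistic tools. Section 4 derives the motion and the width of the walls, and Section 5 summarizes. Two appendices contain the technical estimates.

## 2 Mean-field profiles at the transition

In this section $J_{\rm IN}=J_{\rm EX}=J$. The mean-field equations for the currents $j^a=f(\rho^a)$ on $0\le x\le1$ are

$$\partial_xj^a=\Omega(\rho^{\bar a}-\rho^a),\qquad j^a(0)=f(\alpha^a),\qquad j^a(1)=f(\beta^a).\tag{2}$$

We need an existence condition for the family of solutions described in [4], and a regular parametrization of it.

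### 2.1 Construction of the family

Put $u=(j^\uparrow-j^\downarrow)/2$, with boundary values $u_0,u_1$ given by (2). Let $\Delta^{\uparrow,\downarrow}=\sqrt{1-2J\mp4u}$. A profile with walls at $x^\uparrow,x^\downarrow$ has

$$\rho^a=\tfrac12\big[1+\operatorname{sgn}(x-x^a)\Delta^a\big],\qquad \partial_xu=\tfrac\Omega2\big[\operatorname{sgn}(x-x^\downarrow)\Delta^\downarrow-\operatorname{sgn}(x-x^\uparrow)\Delta^\uparrow\big].\tag{3}$$

We call the parameters a *transition point* if $d=0$ and

$$\Omega>2\left|\int_{u_0}^{u_1}\frac{du}{\Delta^\uparrow+\Delta^\downarrow}\right|.\tag{4}$$

This includes the regime of large $\Omega$ considered in [4].

Let $u_*=\max(|u_0|,|u_1|)$. Outside a neighbourhood of $[-u_*,u_*]$, continue the $\Delta^a$ as smooth positive functions that are constant for large $|u|$. Let $F(x^\uparrow,x^\downarrow)$ be the value at $x=1$ of the solution of (3) started from $u_0$. The variational equation shows that $F$ is $C^1$, with $\partial_\uparrow F>0>\partial_\downarrow F$.

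Condition (4) says precisely that $F(0,1)<u_1<F(1,0)$. By the implicit function theorem, $F=u_1$ then defines a $C^1$ arc through the interior of the unit square, along which both coordinates increase. At one end $\min_ax^a=0$, and at the other $\max_ax^a=1$.

For these solutions, $|u|$ decreases to the left of both walls and increases to the right of both. Between the walls $u$ is monotone. Hence $|u|\le u_*$, so the continuation plays no role and all densities stay away from $0$, $1/2$ and $1$.

### 2.2 The particle number as parameter

Let $m=\int_0^1(\rho^\uparrow+\rho^\downarrow)dx$, and suppose $x^\uparrow\le x^\downarrow$. An infinitesimal move along the arc leaves the two outer branches of $u$ unchanged. The middle branch solves an autonomous equation, so it is translated by some amount $ds$. Continuity of $u$ at the walls gives

$$2\Delta^a(x^a)\,dx^a=(\Delta^\uparrow+\Delta^\downarrow)(x^a)\,ds,$$

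where $\Delta^a(x)$ stands for $\Delta^a(u(x))$. The spin-up mass changes by

$$-\Delta^\uparrow(x^\uparrow)dx^\uparrow-\tfrac12\big[\Delta^\uparrow(x^\downarrow)-\Delta^\uparrow(x^\uparrow)\big]ds=-\tfrac12\big[\Delta^\uparrow(x^\downarrow)+\Delta^\downarrow(x^\uparrow)\big]ds .$$

The spin-down mass changes by the same amount, because (2) fixes the difference of the two masses. Thus

$$\frac{dx^a}{dm}=-\frac{\Delta^\uparrow(x^a)+\Delta^\downarrow(x^a)}{2\Delta^a(x^a)\,[\Delta^\uparrow(x^\downarrow)+\Delta^\downarrow(x^\uparrow)]}.\tag{5}$$

By symmetry, this holds for either order of the walls.

We may therefore label the profiles $\rho^a_m$ and walls $x^a(m)$ by $m\in[m_-,m_+]$, where $m_-<m_+$. At $m_-$ at least one spin is LD throughout, and at $m_+$ at least one is HD throughout.

The integrated profiles $\varphi_m^a(x)=\pm u_0/(2\Omega)-\int_0^x\rho^a_m$, with the upper sign for spin-up, are Lipschitz in $m$ and satisfy

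$$j^a+\Omega(\varphi_m^{\bar a}-\varphi_m^a)=\frac J2,\qquad \varphi_m^a(0)=\pm\frac{u_0}{2\Omega},\qquad\varphi_m^a(1)=\pm\frac{u_1}{2\Omega}-\frac m2.\tag{6}$$

## 3 Probabilistic methods

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(L^{-K})$ for every $K$. We write $A\prec B$, or $A=O_\prec(B)$, if for each $\varepsilon>0$ one has $|A|\le L^\varepsilon B$ w.o.p. Such estimates are meant simultaneously for all sites, paths and times $|t|\le L^3$. Constants $c,C>0$ are uniform on compact sets of transition points.

### 3.1 Clocks, paths and heights

Let $n_i^a(t)$ be the occupation numbers, with the conventions $n_0^a=1$ and $n_{L+1}^a=0$. Bond $i$ joins sites $i$ and $i+1$. For each spin it carries a Poisson clock, of rate $\alpha^a$, $1$ or $\beta^a$, whose rings are attempted jumps. Each site also carries *marks* of rate $\Omega/L$, at which $n_i^\uparrow$ and $n_i^\downarrow$ are exchanged.

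Ordered configurations remain ordered under common clocks and marks. Reflection combined with particle-hole exchange interchanges $\alpha^a$ and $\beta^a$. Every statement about the entrance therefore has a mirror image at the exit.

Write $N^a(i,t)=\sum_{k=1}^in_k^a(t)$, and let $N(t)$ be the total particle number. Let $I^a(s,t)$ and $E^a(s,t)$ count entries and exits during $(s,t]$. Following [6,7], we define the wall position $X^a$ as $1/L$ times the first minimizer of $N^a(i,t)-i/2$ over $0\le i\le L$.

A *path* $\gamma$ of spin $a$ is a nearest-neighbour trajectory on the bonds. A step made at the time of a ring is made just after the ring. The *cost* $R(\gamma)$ is the number of left steps plus the number of rings at the bond currently occupied. The net number of particles passing $\gamma$ from left to right is at most $R(\gamma)$. Hence

$$N^a(\gamma(t),t)-N^a(\gamma(s),s)\ge I^a(s,t)-R(\gamma)+G^a(\gamma),\tag{7}$$

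where $G^a(\gamma)$ is the net gain of spin $a$ through marks to the left of $\gamma$.

A *backward path* meets no ring and steps only onto a bond that has just rung. It steps to the right only across empty sites, and to the left only across occupied sites. For such a path (7) is an equality.

Every space-time point is the endpoint of a backward path. To construct it, go back in time. On meeting a ring at bond $i$, move to $i-1$ if site $i$ is empty after the ring. Otherwise site $i+1$ is occupied, and we move to $i+1$. For one lane, these are the backwards geodesics of [13], which realize the variational formula of [14].

Finally, define heights by $h^a(0,0)=0$ and

$$dh^a(0,t)=dI^a+\frac\Omega L(h^{\bar a}-h^a)(0,t)\,dt,\qquad h^a(i,t)=h^a(0,t)-N^a(i,t).\tag{8}$$

With this choice, the mean effect of flips on the height is local.

### 3.2 Estimates on paths

The following facts are proved in Appendix A. A *bulk path* avoids bonds $0$ and $L$, except possibly at its endpoints. Durations $\tau=t-s$ are at most $CL$.

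**(P1)** In time $\tau$, a clock rings at most $2\tau+O_\prec(1)$ times, and a backward path makes at most $6\tau+O_\prec(1)$ steps. A space-time rectangle of area $\mathcal A$ contains at most $2\Omega\mathcal A/L+O_\prec(1)$ marks.

**(P2)** We have $I^a(s,t)\le f(\alpha^a)\tau+O_\prec(1+\tau^{1/2})$. A path from bond $0$ to bond $0$ that avoids bond $L$ costs at least $f(\alpha^a)\tau-O_\prec(1+\tau^{1/2})$.

**(P3)** There are $c_0,c_1>0$ such that a bulk backward path from $(k,t-\tau)$ to $(i,t)$, with $i,\tau\le c_1L$, satisfies

$$c_0\tau\le i/2+N^a(k,t-\tau)-k/2+O_\prec(1).$$

**(P4)** Let $\chi$ be continuous and piecewise $C^1$, with $-\chi'$ in a fixed compact subset of $(0,1)$. Let $W\le f(-\chi')$ have Lipschitz constant at most $C$. Every bulk path satisfies

$$R(\gamma)\ge L\chi\Big(\frac{\gamma(t)}L\Big)-L\chi\Big(\frac{\gamma(s)}L\Big)+\int_s^tW\Big(\frac{\gamma(t')}L\Big)dt'-O_\prec(L^{1/2}).$$

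**(P5)** Consider a curve that moves with velocity $1-2\rho_m^a$ within the LD part or the HD part of $\rho_m^a$. Some path with the same endpoints stays within $O_\prec(L^{1/2})$ of this curve. Its cost is at most the bound in (P4), with $\chi=\varphi^a_m$ and $W=j^a$, plus $O_\prec(L^{1/2})$.

**(P6)** If $|\gamma(t')-\gamma(t'')|\le6|t'-t''|+O_\prec(L^{1/2})$ for all $t',t''$, then

$$G^a(\gamma)=\frac\Omega L\int_s^t(N^{\bar a}-N^a)(\gamma(t'),t')\,dt'+O_\prec(L^{1/2}).$$

For the paths in (P6), Eqs. (7) and (8) give

$$h^a(\gamma(t),t)-h^a(\gamma(s),s)\le R(\gamma)+\frac\Omega L\int_s^t(h^{\bar a}-h^a)(\gamma(t'),t')\,dt'+O_\prec(L^{1/2}),\tag{9}$$

with equality for backward paths.

## 4 Beyond the domain wall picture: the microscopic dynamics

Fix a transition point. In Sections 4.1–4.3 the boundary rates lie within $O(L^{-1/2})$ of this point, and the initial configuration is arbitrary. Let $\varepsilon>0$ be small and put $\delta=L^{-1/2+\varepsilon}$.

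### 4.1 Relaxation to the mean-field family

In this subsection only, positions, times and heights are measured in units of $L$. For $m\in[m_-,m_+]$ and a constant $H$, put

$$e^a(x,t)=h^a(x,t)-\varphi_m^a(x)-H-Jt/2 .$$

Let $r(t)$ be the minimum over $m$ and $H$ of $\max_{a,x}|e^a(x,t)|$. We show that $r$ decays exponentially to $O(\delta)$.

*Two inequalities.* Define the *characteristic* ending at $(x,t)$ by following the velocity $1-2\rho^a_m$ backward in time. It moves away from the wall and reaches a boundary within a bounded time $T_0$. At all earlier times it stays there. From an LD region it reaches $x=0$, and from an HD region $x=1$.

Use (P5) in the bulk and (P2) on the boundary. At $x=1$, Eq. (8) and (P6) show that the height grows by the exit current plus the coupling term. With (6) and (9), we obtain for bounded $t-s$

$$e^a(\gamma(t),t)-e^a(\gamma(s),s)\le\Omega\int_s^t(e^{\bar a}-e^a)(\gamma(t'),t')\,dt'+O(\delta).\tag{10}$$

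Along a backward path the reverse inequality holds. To see this, cut the path into boundedly many pieces, each of duration at most $c_1$ and too short to touch both ends. By (P3), every excursion from a boundary within a piece lasts a microscopic time $O_\prec(1)$. Between its first and last visit, the piece thus stays within $O_\prec(1)$ sites of the boundary, and (P2) bounds its cost below by $\int j^a-O(\delta)$. On the remaining parts, apply (P4) with $\chi=\varphi^a_m$ and $W=j^a$.

Both inequalities hold for every starting time in $[s,t]$. Averaging over the starting time with exponential weights gives

$$e^a(\gamma(t),t)\lessgtr \mathrm e^{-\Omega(t-s)}e^a(\gamma(s),s)+\int_s^t\Omega \mathrm e^{-\Omega(t-t')}e^{\bar a}(\gamma(t'),t')\,dt'\pm O(\delta).\tag{11}$$

The upper signs refer to characteristics and the lower signs to backward paths. The weights sum to one. By Gronwall's lemma, $\max|e|$ grows by at most $O(\delta)$ in bounded time.

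Now start at a time $s$ with optimal $m$ and $H$, and let $k$ be a large integer. Below, $O(\delta)$ may depend on $k$, but $c$ and $C$ do not. On $[s,s+2k^2]$ we have $|e|\le\bar r=r(s)+O(\delta)$.

*Boundary values.* By (6) and (8),

$$e^a(0,t_2)-e^a(0,t_1)=\Omega\int_{t_1}^{t_2}(e^{\bar a}-e^a)(0,t)\,dt-\big[f(\alpha^a)(t_2-t_1)-I^a(t_1,t_2)\big]+O(\delta),\tag{12}$$

where $I^a$ is also measured in units of $L$. The same relation holds at $x=1$, with $\beta^a$ and $E^a$. Call the four square brackets *deficits*. They are additive in time, and by (P2) they are at least $-O(\delta)$.

Summing over spins cancels the integral. The four deficits over $[s,s+2k^2]$ therefore add up to at most $8\bar r+O(\delta)$. Divide this interval into $k$ windows of length $2k$. In at least one window, every deficit on every subinterval has modulus at most $8\bar r/k+O(\delta)$.

In that window, (12) shows that at each end the sum $e^\uparrow+e^\downarrow$ is almost constant, while the difference decays at rate $2\Omega$. Hence there are constants $A_0,A_1\in[-\bar r,\bar r]$ such that, throughout the second half of the window,

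$$|e^a(0,t)-A_0|\le b,\qquad|e^a(1,t)-A_1|\le b,\qquad b=C\bar r/k+O(\delta).$$

Replace $m$ by the point of $[m_-,m_+]$ nearest to $m+2(A_0-A_1)$. Then adjust $H$ so that the smaller of the two new boundary constants is zero. By (6), one of three cases occurs:

1. $A_0=A_1=0$;
2. $m=m_-$ and $A_0=0<A_1$;
3. $m=m_+$ and $A_1=0<A_0$.

The new error still satisfies $|e|\le C\bar r$.

*Upper bound.* Suppose $e\le M$ from some time on, where $M\ge b$, and put $p=\mathrm e^{-\Omega T_0}$. In each of the three cases, there is a spin all of whose characteristics reach an end at which $e\le b$. In case 2 it is the spin that is LD throughout, and in case 3 the one that is HD throughout.

After time $T_0$, (11) bounds the error of this spin by $M'=pb+(1-p)M+O(\delta)$. After a further time $T_0$, it bounds the error of the other spin by $pM+(1-p)M'+O(\delta)$. Thus $M-b$ contracts by the factor $1-p(1-p)$, up to $O(\delta)$. At the end of the window,

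$$e\le b+C\bar r\,\mathrm e^{-ck}+O(\delta).\tag{13}$$

*Lower bound.* We make the comparison function strict by a convex combination, a standard device for Hamilton–Jacobi equations [15]. For $0\le\theta\le1$, let

$$\chi^a=(1-\theta)\varphi^a_m-\theta x/2,\qquad W^a=(1-\theta)j^a+\theta/4,\qquad q=1/4-J/2>0 .$$

Concavity of $f$ gives $f(-\partial_x\chi^a)\ge W^a$, and (6) gives $W^a+\Omega(\chi^{\bar a}-\chi^a)=J/2+\theta q$. Let $t_*$ be the midpoint of the window. By (P4), the function

$$\hat e^a=e^a+\theta(\varphi^a_m+x/2)-\theta q(t-t_*)$$

obeys the lower inequality in (11) along bulk backward paths.

Choose $\theta=C\bar r/(qk)$. Then $\hat e\ge-b-C\theta-\theta qk$ at time $t_*$, and also on both boundaries during $[t_*,t_*+k]$. Follow each backward path until it reaches a boundary or time $t_*$. Gronwall's lemma extends the bound to all $x$, up to $O(\delta)$. At the end of the window,

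$$e\ge-b-C\bar r/k-O(\delta).\tag{14}$$

Since $r(0)\le C$, we can fix $k$ so large that $\theta\le1$ and that (13) and (14) give $r(s+2k^2)\le r(s)/2+O(\delta)$. We iterate this bound and return to microscopic units. For $L\ln^2L\le t\le L^3$, there is then an $m(t)\in[m_-,m_+]$ with

$$\max_{a,i}\left|\frac{N^a(i,t)}L-\int_0^{i/L}\rho^a_{m(t)}\right|\prec L^{-1/2}.\tag{15}$$

The function $\int_0^x(\rho^a_m-1/2)$ has its minimum at $x^a(m)$, and its slopes are bounded away from zero. Therefore

$$N(t)/L-m(t)\prec L^{-1/2},\qquad X^a(t)-x^a(m(t))\prec L^{-1/2}.\tag{16}$$

### 4.2 Screening of the boundaries

The mass $m(t)$ changes on the time scale $L^2$. To follow it, we need the mean boundary currents up to $o(1/L)$, which is far beyond the accuracy of (15). We obtain them by showing that the currents coincide with local functions of the clocks.

Let $\ell=\lceil L^\nu\rceil$, where $0<\nu<\min(\varepsilon/10,1/100)$. Consider the auxiliary system on sites $1,\dots,\ell^2$ that starts empty at time $t-\ell^2$, uses the given clocks and marks, and has site $\ell^2+1$ kept empty. Let $\Phi^a(t)$ be its occupation of site $1$ at time $t$. This system lies below the true one, so $\Phi^a(t)\le n^a_1(t)$.

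*Claim.* Let $\ell^2\le\Lambda\le L^{3/4}$. Consider any process that uses the given clocks and marks on its first $8\Lambda$ sites. W.o.p., $n_1^a(t)=\Phi^a(t)$ for both spins whenever

$$N^a(i,s)-i/2\le c_0\Lambda/2\quad\text{for both $a$, all } i\le7\Lambda\text{ and all } s\in[t-2\Lambda,t].\tag{17}$$

To prove this, take a backward path ending at $(i,t')$, with $\ell\le i\le\ell^{3/2}$ and $t-\ell^2\le t'\le t$. By (P1), (P3) and (17), it reaches bond $0$ within time $\Lambda$. Applying (P3) again, now with $k=0$, shows that it does so within time $Ci$, while staying in $[0,Ci]$.

Suppose the two systems agree, for one spin, to the left of this path. Then they continue to agree until a mark falls there. Indeed, the path meets no ring, and each right step adds a site that is empty in the upper system and hence in both. Agreement is trivial when the path is at bond $0$.

Consequently, disagreement on sites $1,\dots,i$ at time $t'$ requires a mark in $[1,Ci]\times(t'-Ci,t']$. It also requires disagreement on sites $1,\dots,Ci$ just before the last such mark. Iterate this, starting from $i=\ell$. For every fixed $K$ and large $L$, disagreement at site $1$ forces $K$ marks into a square of side $\ell^2$. The probability that this ever happens is at most $CL^3(C\ell^4/L)^K$, which proves the claim.

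Let $\tilde I$ count the entrance rings, of either spin $a$, just before which $\Phi^a=0$. Define $\tilde E$ by the mirror construction, and let $I,E$ be the true total currents. By the ordering, $\tilde I-I$ and $\tilde E-E$ are nondecreasing.

Take $\Lambda=L^{1/2+\varepsilon/2}$ and suppose $N(t)/L\le m_+-\delta$. By (P1) and (16), $m\le m_+-\delta/2$ during $[t-2\Lambda,t]$. By (5), both $x^a(m)$ then exceed $c\delta\gg\Lambda/L$, and (15) implies (17). Hence, w.o.p., once the system has relaxed,

$$\begin{aligned}&\tilde I-I\ \text{ increases only when }\ N/L>m_+-\delta,\\&\tilde E-E\ \text{ increases only when }\ N/L<m_-+\delta.\end{aligned}\tag{18}$$

The reference currents $\tilde I$ and $\tilde E$ are independent. Their increments are stationary, with range of dependence $O(\ell^2)$. In Appendix B we show that $\tilde I-\tilde E$ has mean $v_L/L$ and asymptotic variance $D_L$ per unit time, where

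$$v_L=\lambda_*-Ld+o(1),\qquad D_L=D+o(1).\tag{19}$$

With $P(\rho)=\rho(1-\rho)/(1-2\rho)^2$, the constants are

$$D=\sum_a\big[f(\alpha^a)(1-2\alpha^a)+f(\beta^a)(1-2\beta^a)\big],\tag{20}$$

$$\lambda_*=\Omega(\alpha^\uparrow-\alpha^\downarrow)\big[P(\alpha^\uparrow)-P(\alpha^\downarrow)\big]-\Omega(\beta^\uparrow-\beta^\downarrow)\big[P(\beta^\uparrow)-P(\beta^\downarrow)\big].\tag{21}$$

### 4.3 Reflected Brownian motion and the wall distribution

Put $t_0=2L\ln^2L$. Let $Z_k$ be the centred increments of $\tilde I-\tilde E$ over successive unit intervals after time $t_0+\ell^2$. They are independent of the configuration at $t_0$. The omitted interval changes the currents by only $O_\prec(\ell^2)$.

Let $\mathcal F_k$ be generated by the clocks and marks up to the end of the $k$th interval. Set $V_k=\sum_{j\ge1}\langle Z_{k+j}|\mathcal F_k\rangle$, a sum with $O(\ell^2)$ nonzero terms. Then $Z_k'=Z_k+V_k-V_{k-1}$ are stationary martingale differences of variance $D_L$. Their range of dependence and each of their $L^p$ norms are $O(\ell^2)$.

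We apply the Skorokhod embedding for martingales [16, Theorem A.1]. It represents $\sum_{j\le k}Z'_j$ as $\mathcal B(T_k)$, where $\mathcal B$ is a standard Brownian motion. Each $T_k-T_{k-1}$ has the same conditional mean as $Z_k'^2$, and its $p$th moment is at most $C_p\langle|Z'_k|^{2p}\rangle$.

Thus $T_k-\sum_{j\le k}Z_j'^2$ is a martingale, while $\sum_{j\le k}Z_j'^2$ is a sum of finitely dependent variables. Moment inequalities give $T_k-D_Lk\prec\ell^5L$ for $k\le L^2\ln^2L$. By the modulus of continuity of $\mathcal B$, w.o.p. and for all $0\le\tau\le\ln^2L$,

$$\left|\frac{(\tilde I-\tilde E)(t_0,t_0+L^2\tau)}L-S(\tau)\right|\le\delta,\qquad S(\tau)=v_L\tau+\frac{\mathcal B(D_LL^2\tau)}L.\tag{22}$$

Let $Y=Y(0)+S+k_--k_+$ be the reflection of $S$ in $[m_-,m_+]$, started at the point nearest to $N(t_0)/L$. The terms $k_\pm$ are nondecreasing and grow only when $Y=m_\pm$. Counting currents from $t_0$, set

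$$U=\frac{(\tilde E-E)-(\tilde I-I)}L-k_-+k_+ .$$

By (16) and (22), $U=N/L-Y+O(\delta)$.

By (18), $U$ can increase only when $N/L<m_-+\delta$ or $Y=m_+$. In either case $N/L-Y\le\delta$, where the second case uses (16). So $U$ increases only while $U\le C\delta$. Its jumps have size $1/L$, so it never exceeds $C\delta+1/L$. The lower bound is symmetric, and we conclude that $N/L=Y+O(\delta)$.

Two reflected trajectories with the same driver $S$ have merged once $S$ has made an increment of modulus greater than $m_+-m_-$. In each unit of time this has probability at least $c$, whatever the drift. At $\tau=\ln^2L$, therefore, $Y$ agrees w.o.p. with a stationary copy, whose density is proportional to $\exp(2v_Lm/D_L)$. This applies in particular when the particle system is itself stationary. Together with (15) and (16), and since $\varepsilon$ is arbitrary, we have proved the following.

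**Theorem.** *Let the boundary rates lie within $O(L^{-1/2})$ of a transition point, and let $\varepsilon>0$. There are numbers $v_L,D_L$ satisfying (19)–(21) with the following properties.*

*(i) From any initial configuration, the process can be coupled to a Brownian motion $Y$ of drift $v_L$ and variance $D_L$, reflected in $[m_-,m_+]$. Under this coupling, w.o.p.,*

$$\max_{i}\left|\frac{N^a(i,t)}L-\int_0^{i/L}\rho^a_{Y(\tau)}\right|+\big|X^a(t)-x^a(Y(\tau))\big|\le L^{-1/2+\varepsilon}\tag{23}$$

*for both spins and all $t=2L\ln^2L+L^2\tau$ with $0\le\tau\le\ln^2L$.*

*(ii) The stationary configuration can be coupled to a random variable $Y$ so that (23) holds w.o.p., where $Y$ has density*

$$p(m)=\frac{\mathrm e^{-zm}}{\int_{m_-}^{m_+}\mathrm e^{-zm'}dm'},\qquad m_-\le m\le m_+,\qquad z=-\frac{2v_L}{D_L}.\tag{24}$$

### 4.4 Approaching the transition

Let $\sigma^a$ be the stationary standard deviation of $X^a$. Since $X^a$ is bounded, the theorem gives

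$$\sigma^a=\big[\operatorname{Var}x^a(Y)\big]^{1/2}+O(L^{-1/2+\varepsilon}).\tag{25}$$

We distinguish three regimes. In the first two, the rates are as in the theorem.

**The crossover window.** Suppose $Ld\to\lambda$. The pair $(X^\uparrow,X^\downarrow)$ converges in law to $(x^\uparrow(Y),x^\downarrow(Y))$, with

$$z=2(\lambda-\lambda_*)/D$$

in (24). Equation (25) is then the crossover function of the width. For the particle number it is elementary:

$$\operatorname{Var}\frac NL\longrightarrow\frac1{z^2}-\frac{(m_+-m_-)^2}{4\sinh^2[z(m_+-m_-)/2]},$$

with the value at $z=0$ defined by continuity. The mass is asymptotically uniform at $d=\lambda_*/L$. Unless $\lambda_*=0$, it is not uniform at $d=0$, even in the limit $L\to\infty$.

**The power-law regime.** Suppose $L|d|\to\infty$ and $|d|\le L^{-1/2-\varepsilon'}$ for some $\varepsilon'>0$. Let $m_*=m_-$ for $d>0$, and $m_*=m_+$ for $d<0$. Then $|z|\simeq2L|d|/D$, and $|z|\,|Y-m_*|$ converges with all moments to a unit exponential variable.

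For $\varepsilon<\varepsilon'$, the error in (23) is $o(1/|z|)$. Since $x^a$ is $C^1$, the displacements of both walls are asymptotically proportional to the same exponential variable. In particular,

$$\boxed{\ \sigma^a=\frac D2\left|\frac{dx^a}{dm}(m_*)\right|\frac{1+o(1)}{L|d|}\ }\tag{26}$$

with $D$ given by (20) and the nonzero derivative by (5).

**The localized regime.** Now let the rates lie in a small fixed neighbourhood of a transition point, with $|d|\ge L^{-1/2}$. We show that, for every $\varepsilon>0$ and large $L$,

$$\sigma^a\le L^{-1/2+\varepsilon}.\tag{27}$$

By symmetry we may take $d>0$. Let $j_0^a$ be the currents at $x=1$ of the solution of (3) that starts from $u_0$ with both spins LD. We choose reduced exit rates $\hat\beta^a\le\beta^a$ as follows.

- If $j_0^a\le f(\beta^a)$ for both spins, set $f(\hat\beta^a)=j_0^a$.
- Otherwise, say $j_0^\uparrow>f(\beta^\uparrow)$, set $\hat\beta^\uparrow=\beta^\uparrow$ and $f(\hat\beta^\downarrow)=f(\beta^\downarrow)-d$.

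The rates change by $O(d)$, and the result is a transition point, whose family we now use. By the monotonicity of $F$, a spin with $x^a(m_-)<1$ has $\hat\beta^a=\beta^a$.

Choose exit rates between $\hat\beta$ and $\beta$ whose distance to the transition is $L^{-1/2}$. The theorem applies to them and gives $Y-m_-\prec L^{-1/2}$. The true system has larger exit rates and so lies below this one. Hence

$$N^a(i,t)/L\le\int_0^{i/L}\rho^a_{m_-}+O_\prec(L^{-1/2}).\tag{28}$$

Both $x^a(m_-)$ are positive, so (17) holds and each spin enters with its reference current. Over times $O(L\ln^2L)$, these finitely dependent currents differ from $f(\alpha^a)t$ by $O_\prec(\ell L^{1/2})$. Use (12) with $m=m_-$ and $H=0$. It gives $e^a(0,t)=O(\delta)$ between the microscopic times $L\ln^2L$ and $2L\ln^2L$.

Inequality (10) remains valid, because characteristics use the exit only for a spin with $\hat\beta^a=\beta^a$. The contraction leading to (13), in case 2, then gives $e\le O(\delta)$ everywhere. This is the reverse of (28), up to $O(\delta)$. Hence $X^a=x^a(m_-)+O(\delta)$ w.o.p., and (27) follows.

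**Comparison with Eq. (1).** For $|d|=L^{-\kappa}$, Eq. (1) predicts a width of order $L^{(\kappa-1)/2}$. The true width is of order $L^{\kappa-1}$ for $1/2<\kappa<1$, and at most $L^{-1/2+\varepsilon}$ for $0<\kappa\le1/2$. In both cases it is smaller by a power of $L$.

The linear noise approximation confines the soft mode by a restoring force proportional to its displacement. By (18) and (22), this mode instead has constant drift and is confined by reflection. The simulations in [4] cover $L|d|$ between about $0.5$ and $10$. These values belong to the crossover window, so they need not show the asymptotic exponent.

## 5 Summary

We have derived the motion and the joint stationary law of the two domain walls from the microscopic rules. After a time of order $L$, up to logarithms, the profile is determined by the particle number to accuracy $L^{-1/2+\varepsilon}$. On the time scale $L^2$, the particle number is a reflected Brownian motion with explicit coefficients. The width of a delocalizing wall grows as $|Ld|^{-1}$, and flips near the boundaries shift the transition by $\lambda_*/L$.

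The proof requires all boundary rates to be below $1/2$. For $|d|\ge L^{-1/2}$ we have established only the upper bound (27). We expect the width there to be of order $L^{-1/2}$, but have not proved this.

## Appendix A: Proof of the path estimates

All estimates are first obtained for integer times and combined by a union bound. Rounding a time changes the number of rings at any given bond by $O_\prec(1)$.

### A.1 Counting and bulk costs

The bounds on rings and marks in (P1) are Poisson tail estimates. Starting from a given ring, the expected number of chains of $k$ successive rings at neighbouring bonds within time $\tau$ is at most $(2\tau)^k/k!$. For $k\ge6\tau$ this is at most $(\mathrm e/3)^k$, which completes (P1).

Extend the bulk clocks to $\mathbb Z$. Start a TASEP with all sites to the left of a given bond occupied and all others empty. The minimal cost from this bond to a space-time point equals the number of particles that are then to the right of the point. Indeed, every path costs at least this much. A backward path, completed by steps at the initial time, attains it.

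Let $\mathcal T(j,k)$ be the time at which the $k$th particle makes its $j$th jump. It has the law of a largest Laguerre eigenvalue [17]. The bounds of Ledoux and Rider [18, Theorem 2] imply that, for $j/k$ in a compact subset of $(0,\infty)$ and $1\le w\le k^{2/3}$,

$$\mathbb P\Big(\big|\mathcal T(j,k)-(\sqrt j+\sqrt k)^2\big|>wk^{1/3}\Big)\le C\mathrm e^{-cw}.$$

For duration $\tau$ and displacement $|y|\le(1-c)\tau$, inversion gives

$$\min R=\frac{(\tau-y)^2}{4\tau}+O_\prec(1+\tau^{1/3}).\tag{29}$$

The leading term equals $\max_\rho[f(\rho)\tau-\rho y]$. Thus, for $\rho$ in a compact subset of $(0,1)$,

$$R\ge f(\rho)\tau-\rho y-O_\prec(1+\tau^{1/3}).\tag{30}$$

For $|y|>(1-c)\tau$ with $c$ small, (30) follows instead from $R\ge\max(0,-y)$.

### A.2 Boundary estimates

Let $\xi$ be a single-lane TASEP that uses the spin-$a$ clocks, except for an independent exit clock of rate $1-\alpha$, where $\alpha=\alpha^a$. The Bernoulli measure of density $\alpha$ is stationary [1], and we start $\xi$ from it. Its entrance current is $f(\alpha)\tau-\alpha\int(\xi_1-\alpha)dt$ plus a martingale with unit jumps and bounded rate.

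Let $\mathcal E$ be the Dirichlet form. The Feynman–Kac bound [19, Appendix 1.7] states that

$$\ln\Big\langle\exp\Big(\lambda\int_0^\tau(\xi_1-\alpha)dt\Big)\Big\rangle\le\tau\sup_{\langle g^2\rangle=1}\big\{\lambda\langle(\xi_1-\alpha)g^2\rangle-\mathcal E(g)\big\}.$$

Write $g_0,g_1$ for $g$ evaluated at $\xi_1=0,1$. The entrance alone gives $\mathcal E(g)\ge\frac12f(\alpha)\langle(g_1-g_0)^2\rangle$. Hence

$$|\langle(\xi_1-\alpha)g^2\rangle|=f(\alpha)\,|\langle g_1^2-g_0^2\rangle|\le C\,\mathcal E(g)^{1/2},$$

and the supremum is at most $C\lambda^2$. The current of $\xi$ is therefore $f(\alpha)\tau+O_\prec(1+\tau^{1/2})$. Applying (7) to $\xi$ proves the second statement of (P2).

Next take a bulk backward path of $\xi$ from $(k,t-\tau)$ to $(0,t)$. By equality in (7) and concentration of Bernoulli sums, its cost is $f(\alpha)\tau+\alpha k+O_\prec(1+\tau^{1/2})$. By (30) with $\rho=1/2$, the cost is at least $\tau/4+k/2-O_\prec(1+\tau^{1/3})$. Since $\alpha<1/2$, this forces $\tau\prec1$.

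A backward path of $\xi$ ending at bond $0$ thus stays within $O_\prec(1)$ of the entrance. Over a time $\tau$, it costs $f(\alpha)\tau+O_\prec(1+\tau^{1/2})$. Insert this path into (7) for the process with spins. Only $O_\prec(1)$ marks lie to its left, and the first statement of (P2) follows.

For (P3), equality in (7) and (30) with $\rho=1/2$ give

$$I^a(t-\tau,t)\ge\frac\tau4-\frac{i-k}2-N^a(k,t-\tau)-|G^a|-O_\prec(1+\tau^{1/3}).$$

By (P1), $|G^a|\le Cc_1\tau+O_\prec(1)$. Comparison with (P2) proves (P3) for small $c_1$, since $f(\alpha)<1/4$.

These arguments use only clocks and marks near the entrance, on the path, or to its left. They therefore apply to every process considered in Section 4.2.

### A.3 Slowly varying profiles

Take a bulk path of duration $\tau\le L^{3/4}$ and displacement $y$, whose maximal distance from its chord is $w$. Split it where this distance is attained, into pieces with durations $\tau_j$ and displacements $y_j$. For $v=1-2\rho$ we have $w\le\sum_{j=1}^2|y_j-v\tau_j|$.

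Apply (30) to piece $j$ with density $\rho-\eta\operatorname{sgn}(y_j-v\tau_j)$, where $\eta=KL^{-1/4}$ and $K$ is any fixed constant. Since $f$ is quadratic, the two bounds add up to $f(\rho)\tau-\rho y+\eta\sum_j|y_j-v\tau_j|-\eta^2\tau$, apart from their errors. Thus

$$R\ge f(\rho)\tau-\rho y+KL^{-1/4}w-O_\prec(L^{1/4}).\tag{31}$$

To prove (P4), cut the path into $O(L^{1/4})$ such pieces. On each, let $\rho$ be the average of $-\chi'$ along the chord, taking a one-sided value if $y=0$. Then $-\rho y$ is the increment of $L\chi$. By Jensen's inequality, $f(\rho)\tau$ is at least the integral of $W$ along the chord. This differs from the integral along the path by at most $Cw\tau/L$, which is absorbed by the third term of (31). Summing the errors proves (P4).

To prove (P5), join points of the curve at time spacing $L^{3/4}$ by minimal paths. By (29) and (31) with $\rho=(1-y/\tau)/2$, each stays within $O_\prec(L^{1/2})$ of its chord. Each chord stays within $O(L^{1/2})$ of the curve, whose acceleration is $O(1/L)$. By (29) and convexity, the total cost is at most

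$$\int\frac{(1-\dot\gamma)^2}4\,dt+O_\prec(L^{1/2})=\int(j^a-\rho^a_m\dot\gamma)\,dt+O_\prec(L^{1/2}),$$

where the integrals are taken along the curve. This is the required bound.

The construction uses only bulk clocks as long as the curve is at distance at least $L^{1/2+\varepsilon}$ from the ends. Its speed is bounded below, so the remaining portions last $O(L^{1/2+\varepsilon})$. There we wait at one bond and then make the necessary steps, at cost $O(L^{1/2+\varepsilon})$. Since $\varepsilon$ is arbitrary, (P5) follows.

### A.4 The noise of the spin flips

The paths in (P6) depend on the process, so the bound must hold for all of them at once. We use a dyadic decomposition, as in discrepancy estimates for matching problems [20].

In a fixed space-time square of side $w\ge L^{1/2}$, subtract from the gain of spin $a$ its compensator $(\Omega/L)\sum_i\int(n_i^{\bar a}-n_i^a)dt$. The result is a martingale with unit jumps and predictable variation at most $\Omega w^2/L$. It is therefore $O_\prec(wL^{-1/2})$, simultaneously for all dyadic squares.

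The boundary of the region to the left of $\gamma$ meets $O_\prec(L/w)$ dyadic squares of side $w$. The region thus contains $O_\prec(L/w)$ maximal dyadic squares of that side. Each of the $O(\ln L)$ scales contributes $O_\prec(L^{1/2})$. The remainder lies in $O_\prec(L^{1/2})$ squares of the smallest size, each with $O_\prec(1)$ marks and a bounded compensator. This proves (P6).

## Appendix B: The coefficients of the Brownian motion

### B.1 Reduction to one lane

Consider a system of $B=\ell^3$ sites that uses the given clocks and marks, except for independent exit clocks of rates $1-\alpha^a$. Start it from independent Bernoulli variables of densities $\alpha^a$. Without marks it is stationary.

Put $T=B^5$. Up to time $2T$ there are $O_\prec(1)$ marks. Each creates at most two discrepancies with the unmarked system, and hopping creates none. Hence (17) holds with $\Lambda=\ell^2$. W.o.p., the first site agrees with $\Phi$ during $[2\ell^2,2T]$.

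For one unmarked lane $\xi$ of density $\alpha$, put

$$K_i(t)=\frac{\operatorname{Cov}(\xi_i(0),\xi_1(t))}{f(\alpha)},\qquad p_i=\alpha\int_0^\infty K_i(t)\,dt .$$

A change of $\xi_i$ can be produced by $2i-1$ moves, namely exchanges across bonds and one change at the entrance. The Poincaré inequality for product measures and the Cauchy–Schwarz inequality then give $\operatorname{Var}g\le CB^2\mathcal E(g)$. Consequently $|K_i(t)|\le\mathrm e^{-ct/B^2}$.

Two or more marks occur before time $T$ with probability $O(\ell^{36}/L^2)=o(1/L)$. A single mark at $(i,s)$ leaves spin $a$ in a product state with density $\alpha^{\bar a}$ at site $i$. It changes the mean of $n_1^a(T)$ by $(\alpha^{\bar a}-\alpha^a)K_i(T-s)$. Summing over the position and time of the mark gives

$$\alpha^a\langle1-\Phi^a\rangle=f(\alpha^a)+\frac\Omega L(\alpha^a-\alpha^{\bar a})\sum_{i=1}^Bp_i+o(1/L),\tag{32}$$

with $p_i$ evaluated at $\alpha=\alpha^a$.

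By finite dependence, the asymptotic variance of $\tilde I$ differs from $T^{-1}\operatorname{Var}\tilde I(T,2T)$ by $O(\ell^4/T)$. Removing the marks changes the latter by $O(BT^2/L)=o(1)$ and makes the spins independent.

Just after an entry, an unmarked lane has the Bernoulli law conditioned on $\xi_1=1$. Its entrance rate a time $t$ later is $f(\alpha)[1-K_1(t)]$. The variance per unit time of its entrance current is thus

$$f(\alpha)-2f(\alpha)^2\int_0^\infty K_1\,dt+o(1)=f(\alpha)\big[1-2(1-\alpha)p_1\big]+o(1).\tag{33}$$

### B.2 Evaluation of the response coefficients

Vary the exit rate $\beta$ of the unmarked lane around $1-\alpha$. First-order perturbation theory for a finite Markov chain gives

$$\partial_\beta\langle\xi_k\rangle=-\frac\alpha{f(\alpha)}\int_0^\infty\operatorname{Cov}(\xi_B(0),\xi_k(t))\,dt=-p_{B+1-k}.\tag{34}$$

The second equality holds because the time reversal of $\xi$ is its spatial mirror image.

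The left side follows from the matrix solution [1]. Particles and holes have weights $\mathsf D$ and $\mathsf E$, where

$$\mathsf{DE}=\mathsf D+\mathsf E,\qquad\langle W|\mathsf E=\alpha^{-1}\langle W|,\qquad\mathsf D|V\rangle=\beta^{-1}|V\rangle,\qquad\langle W|V\rangle=1 .$$

With $\mathcal Z_B(y)=\langle W|(y\mathsf D+\mathsf E)^B|V\rangle$, the current is $\mathcal Z_{B-1}(1)/\mathcal Z_B(1)$ and the mean particle number is $\partial_y\ln\mathcal Z_B(1)$.

Let $A,A'$ be the solutions of $A(1-A')=w$ and $A'(1-A)=wy$ that vanish at $w=0$. The factorization $(1-A'\mathsf D)(1-A\mathsf E)=1-w(y\mathsf D+\mathsf E)$, see [21], yields

$$\sum_{B\ge0}w^B\mathcal Z_B(y)=\frac1{(1-A/\alpha)(1-A'/\beta)}.$$

At $y=1$ we have $A=A'=(1-\sqrt{1-4w})/2$, whose modulus is below $1/2$ for $|w|<1/4$. For $(y,\beta)$ in a small complex neighbourhood of $(1,1-\alpha)$, the unique dominant singularity is therefore the simple pole $A=\alpha$. At this pole, $A'=y\alpha/(1-\alpha+y\alpha)$. Hence

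$$\mathcal Z_B(y)=C_B(y)\left[1-\frac{y\alpha}{\beta(1-\alpha+y\alpha)}\right]^{-1}\big(1+O(\mathrm e^{-cB})\big),$$

where $C_B$ does not depend on $\beta$. By Cauchy's estimates we may differentiate this expansion.

Up to exponentially small terms, $\langle\xi_B\rangle=f(\alpha)/\beta$, and the $\beta$-dependent part of the mean particle number is $f(\alpha)/(\beta-\alpha)$. Equation (34) now gives

$$p_1\longrightarrow\frac\alpha{1-\alpha},\qquad\sum_ip_i\longrightarrow\frac{\alpha(1-\alpha)}{(1-2\alpha)^2}=P(\alpha).$$

The variance (33) becomes $f(\alpha)(1-2\alpha)$, the known single-lane value [22]. Summing (32) and (33) over spins, and treating $\tilde E$ by symmetry, proves (19)–(21).
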